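\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\Iin{I^{\mathrm{in}}}
\newcommand\Iout{I^{\mathrm{out}}}
\numberwithin{equation}{section}

\begin{document}

\title[Higher eigenvalues of localization operators]{The higher eigenvalues of time-frequency localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Short-time Fourier transform, localization operator, Toeplitz operator, shape optimization, uncertainty principle}

\begin{abstract}
Let $\lambda_k(\Omega)$ be the $k$-th eigenvalue of the time-frequency localization operator, with Gaussian window, of a set $\Omega\subset\bR^2$. Among sets of given measure, discs maximize $\lambda_1$ and the sums $\lambda_1+\dots+\lambda_k$. The maximization of a single eigenvalue, starting with $\lambda_2$, was posed as an open problem by Nicola, Riccardi and Tilli.

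We solve this problem for small measure and every $k$, and for large measure and $k\le5$. For small measure the sharp bound is $\lambda_k(\Omega)<1-e^{-|\Omega|/k}$, and no optimal set exists. For large measure the optimal set is unique up to translations: it is an annulus if $k=2$, and a disc deprived of a thin concentric ring if $k=3,4,5$. For every $k\ge6$, instead, radial sets of large measure are never optimal. We also prove sharp bounds for the second eigenvalue when $\Omega$ is replaced by a weight, either in $L^p\cap L^\infty$ with large $L^p$ norm, or in $L^2(\bR^{2d})$ with no restriction. In the latter case there is a continuum of inequivalent extremal weights.
\end{abstract}
\maketitle

\section{Introduction}

The uncertainty principle limits how much of the energy of a signal can lie in a region of the time-frequency plane. It also limits how many independent signals can be concentrated there at once. Both effects are measured by the eigenvalues of the localization operators of Daubechies \cite{Da}.

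Let $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$, $x\in\bR^d$, and let
\[
\cV f(x,\omega)=\int_{\bR^d}e^{-2\pi i y\cdot\omega}f(y)\varphi(x-y)\,dy
\]
be the short-time Fourier transform with window $\varphi$. If $F\ge0$ belongs to $L^p(\bR^{2d})$ for some $p\in[1,\infty)$, the operator $L_F=\cV^*F\cV$ is compact and nonnegative on $L^2(\bR^d)$. Its eigenvalues are
\[
\lambda_k(F)=\max_{\dim V=k}\ \min_{f\in V,\ \|f\|_{L^2}=1}\int_{\bR^{2d}}F\,|\cV f|^2\,dx\,d\omega .
\]
We write $\lambda_k(\Omega)$ when $F=\chi_\Omega$. This is the largest fraction of energy that $\Omega$ can retain from \emph{every} signal of a $k$-dimensional space. Unless otherwise stated, $d=1$.

The first eigenvalue is well understood. Nicola and Tilli \cite{NT1} proved that $\lambda_1(\Omega)\le1-e^{-|\Omega|}$, with equality only for discs (see \cite{GGRT} for stability). In \cite{NT2} they found the sharp bound for $\lambda_1(F)$ under the constraints
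\begin{equation}\label{constraints}
\|F\|_{L^\infty}\le A,\qquad \|F\|_{L^p}\le B,
\end{equation}
and they pointed to sharp bounds for the other singular values as a challenging issue. Nicola, Riccardi and Tilli \cite{NRT} then conjectured that discs maximize $\lambda_1+\dots+\lambda_k$, and Abreu \cite{Ab} deduced this from a majorization theorem of De Palma \cite{DP}.

Much less is known about the individual eigenvalues, that is, about
\[
\Lambda_k(s)=\sup\{\lambda_k(\Omega):\ \Omega\subset\bR^2,\ |\Omega|=s\},\qquad k\ge2 .
\]
It is shown in \cite{NRT} that an annulus maximizes $\lambda_2$ among \emph{radial} sets, and that a nonradial set can do better. The unrestricted problem is left open there, and it is the one problem, among the three listed in \cite{NRT}, that is not solved in \cite{Ab}. Related recent work includes \cite{Ra,Zh}. To our knowledge, $\Lambda_k(s)$ was not known for any $k\ge2$ and any $s>0$.

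Our main result is the following. Sets are identified up to null sets.

\begin{theorem}\label{main}
For every $k\ge2$ there are constants $0<s_k<S_k<\infty$ with the following properties.
\begin{itemize}
\item[(i)] If $0<s\le s_k$, then every set $\Omega$ of measure $s$ satisfies
\begin{equation}\label{KS}
\lambda_k(\Omega)<1-e^{-s/k}=\Lambda_k(s).
\end{equation}
\item[(ii)] If $s\ge S_2$, then every set $\Omega$ of measure $s$ satisfies
\begin{equation}\label{ann}
\lambda_2(\Omega)\le e^{-a}(1-e^{-s}),\qquad a=\frac{s}{e^s-1},
\end{equation}
with equality if and only if $\Omega$ is a translate of $\{a<\pi|z|^2<a+s\}$.
\item[(iii)] If $k\in\{3,4,5\}$ and $s\ge S_k$, then $\Lambda_k(s)=1-e^{-a}+e^{-a'}-e^{-b}$, where $0<a<a'<b$ are the numbers constructed in Section \ref{secrad}. The optimal sets are exactly the translates of
\[
\{\pi|z|^2<a\}\cup\{a'<\pi|z|^2<b\}.
\]
\item[(iv)] If $k\ge6$ and $s\ge S_k$, then $\Lambda_k(s)$ is strictly larger than the supremum of $\lambda_k$ over radial sets of measure $s$.
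\end{itemize}
Moreover, for every $k\ge2$,
\begin{equation}\label{asym}
1-\Lambda_k(s)\sim\frac{s^{k-1}e^{-s}}{(k-1)!}\qquad\text{as }s\to\infty .
\end{equation}
\end{theorem}

For weights we obtain the following counterparts, for the second eigenvalue, of the estimates in \cite{NT2}.

\begin{theorem}\label{weights}\
\begin{itemize}
\item[(a)] Let $1<p<\infty$, $0<A,B<\infty$, and let $B/A$ exceed a constant depending only on $p$. Let
\[
F_*(z)=\min\Big\{c\big(|z|^2e^{-\pi|z|^2}\big)^{\frac1{p-1}},\,A\Big\},\qquad z\in\bR^2,
\]
with $c>0$ such that $\|F_*\|_{L^p}=B$. Then every $F\ge0$ subject to \eqref{constraints} satisfies
\[
\lambda_2(F)\le\int_{\bR^2}F_*(z)e^{-\pi|z|^2}\,dz,
\]
with equality if and only if $F$ is a translate of $F_*$.
\item[(b)] For every $d\ge1$ and every nonnegative $F\in L^2(\bR^{2d})$,
\begin{equation}\label{L2}
\lambda_2(F)\le2^{-\frac{d+1}2}\,\|F\|_{L^2}.
\end{equation}
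Equality holds for $F=|\cV f|^2$, where $f(x)=\varphi(x-x_0)-\varphi(x+x_0)$ and $x_0\neq0$ is arbitrary.
\end{itemize}
\end{theorem}

We add a few comments. Inequality \eqref{KS} is approached by $k$ equal discs that move apart. For $k=2$ it is the analogue of the Krahn--Szeg\H{o} inequality for the Dirichlet Laplacian \cite{He}. For large measure this analogy fails, and the radial symmetry that was found to break in \cite{NRT} is restored, but only up to the fifth eigenvalue. The holes in (ii) and (iii) have exponentially small area, so these statements cannot be read off from \eqref{asym}.

The constants $s_k$, $S_k$ come from compactness arguments and are not explicit. We do not determine $\Lambda_k(s)$ for $s_k<s<S_k$, nor the optimal sets in case (iv). What we prove for all $s$ and $k$ is that an optimal set must have $\lambda_{k-1}=\lambda_k$ (Proposition \ref{mult}). We conjecture that $\Lambda_2(s)$ is always the larger of the two bounds in \eqref{KS} and \eqref{ann}, which cross at $s\approx1.997$.

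The proof for large measure rests on a form of the differential inequality of \cite{NT1} that counts the zeros enclosed by each level curve of a spectrogram (Section \ref{seclevel}). Combined with a conformal mapping, it shows that nearly optimal subspaces approach the span of the first $k$ Hermite functions (Section \ref{seccomp}). It also transports a second-order expansion from one fixed level to all lower levels, which gives a local estimate that is uniform in the measure (Section \ref{secloc}). The proof is completed in Sections \ref{secrad} and \ref{seclarge}. Sections \ref{secsmall} and \ref{secL2}, on small measure and on \eqref{L2}, are independent of this part.

\section{Level sets of spectrograms}\label{seclevel}

We work in the Fock space $\cF$ of entire functions with
\[
\|f\|^2=\int_{\bC}u_f\,dA<\infty,\qquad u_f(z)=|f(z)|^2e^{-|z|^2},
\]
where $dA$ is Lebesgue measure divided by $\pi$. From now on $|E|$ is the $dA$-measure of $E$, and we omit $dA$ in integrals. The map $(x,\omega)\mapsto\sqrt\pi(x-i\omega)$ carries Lebesgue measure to $dA$, and the Bargmann transform \cite[Section 3.4]{Gr} turns $L_F$ into the Toeplitz operator $T_F$ with $\langle T_Ff,f\rangle=\int Fu_f$.

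We use the coordinates $z=\sqrt x\,e^{i\theta}$, in which $dA=dx\,d\theta/2\pi$. The functions $e_j=z^j/\sqrt{j!}$ form an orthonormal basis, and
\[
u_{e_j}=q_j(x):=x^je^{-x}/j! .
\]
If $F$ is radial, $e_j$ is an eigenfunction of $T_F$ with eigenvalue $\int Fq_j$. Let $\cP_N$ be the span of $e_0,\dots,e_N$. The \emph{shifts} $W_cf(z)=e^{\bar cz-|c|^2/2}f(z-c)$ are unitary and translate $u_f$ by $c$. The unit vectors $\kappa_c=W_c1$ satisfy $|\langle f,\kappa_c\rangle|^2=u_f(c)$ and $|\langle\kappa_z,\kappa_w\rangle|=e^{-|z-w|^2/2}$. Testing $f$ against $W_ze_0$ and $W_ze_1$ gives
\begin{equation}\label{point}
|f(z)|e^{-|z|^2/2}\le\|f\|,\qquad|f'(z)-\bar zf(z)|e^{-|z|^2/2}\le\|f\| .
\end{equation}

Let $\cK_s=\{F:0\le F\le1,\ \int F\le s\}$. For integrable $u\ge0$ and $t>0$ we set
\[
I_t(u)=\int\min\{u,t\}=\int_0^t|\{u>\tau\}|\,d\tau .
\]
Since $Fu\le tF+(u-t)_+$,
\begin{equation}\label{bath}
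\int Fu\le ts+\int u-I_t(u),\qquad F\in\cK_s .
\end{equation}
If $|\{u>t\}|=s$ and $|\{u=t\}|=0$, equality holds exactly for $F=\chi_{\{u>t\}}$.

For a finite-dimensional $V\subset\cF$, let $\cD(V)$ be the compact convex set of finite sums $u=\sum u_{f_j}$ with $f_j\in V$ and $\int u=1$. These functions are real analytic and vanish at infinity, so their level sets are null.

\begin{lemma}\label{minimax}
Given $V$ and $s>0$, there are $u\in\cD(V)$ and a set $\Omega=\{u>t\}$ of measure $s$ such that
\[
\int Fu\le\int_\Omega u\le\int_\Omega v\qquad\text{for all }F\in\cK_s,\ v\in\cD(V).
\]
In particular, $\Lambda_k(s)=\sup_{F\in\cK_s}\lambda_k(F)$.
\end{lemma}
\begin{proof}
The set $\cK_s$ is convex and weak-$*$ compact, so by the minimax theorem the bilinear form $\int Fu$ has a saddle point. Its first component is $\chi_\Omega$, by the equality case of \eqref{bath}. If $V$ is spanned by the first $k$ eigenfunctions of $T_F$, we get $\lambda_k(F)\le\int Fu\le\lambda_k(\Omega)$.
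\end{proof}

Now let $u=u_f$ with $f\ne0$, and let $\mu(t)=|\{u>t\}|$. By analyticity, $u$ has finitely many critical values in each interval $[t,\infty)$, $t>0$. Thus $\mu$ is continuous and piecewise smooth. For a regular value $t$, the coarea formula gives
\[
m(t):=-t\mu'(t)=\sum_\gamma m_\gamma,\qquad m_\gamma=\frac1\pi\int_\gamma\frac{d\mathcal H^1}{|\nabla\log u|},
\]
where $\gamma$ runs over the Jordan curves that form $\{u=t\}$. Each component of $\{u>t\}$ has one outer boundary curve and possibly some inner ones.

\begin{lemma}\label{curves}
Let $\gamma$ enclose a region of measure $\alpha$ containing $n$ zeros of $f$, counted with multiplicity. If $\gamma$ is an inner curve, then $\alpha<n$. If $\gamma$ is an outer curve, then
\[
0<\alpha-n\le\mu(t),\qquad m_\gamma\ge1+\frac n{\alpha-n}.
\]
In particular, $m(t)$ is at least the number of components of $\{u>t\}$.
\end{lemma}
\begin{proof}
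Since $\Delta\log u=-4+4\pi\sum\delta_{z_j}$, where the $z_j$ are the zeros, the outward flux of $\nabla\log u$ through $\gamma$ is $4\pi(n-\alpha)$. It equals $\int_\gamma|\nabla\log u|$ for an inner curve and $-\int_\gamma|\nabla\log u|$ for an outer one. This gives the sign of $\alpha-n$. For an outer curve, the Cauchy--Schwarz and isoperimetric inequalities give
\[
\pi m_\gamma\cdot4\pi(\alpha-n)\ge\mathcal H^1(\gamma)^2\ge4\pi^2\alpha .
\]
Finally, the region enclosed by an outer curve consists of a component of $\{u>t\}$ and of its holes, whose total measure is at most $n$.
\end{proof}

The bound $m\ge1$ is the differential inequality of \cite{NT1}. It implies the following weak form of the stability theorem of \cite{GGRT}.

\begin{corollary}\label{stab}
If $\|f\|=1$ and $|\Omega|=s\le\log2$, then
\[
\int_\Omega u_f\le(1-e^{-s})\Big(1-\tfrac12(1-\max u_f)^2\Big).
\]
\end{corollary}
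\begin{proof}
Let $u^*$ be the inverse of $\mu$, and let $M=\max u_f$. Since $m\ge1$, the function $e^yu^*(y)$ is nondecreasing. Hence $\Delta(y)=1-e^{-y}-\int_0^yu^*$ is a concave function of $w=1-e^{-y}\in[0,1]$, and it vanishes at both ends. It follows that $\Delta\ge\min\{w,1-w\}\max\Delta$. As $u^*\le M$, we have $\Delta(1-M)\ge(1-M)^2/2$.
\end{proof}

\begin{proposition}\label{mult}
Let $k\ge2$ and $s>0$. If $|\Omega|=s$ and $\lambda_k(\Omega)=\Lambda_k(s)$, then $\lambda_{k-1}(\Omega)=\lambda_k(\Omega)$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_{k-1}>\lambda_k$. Let $f$ be any unit eigenfunction for $\lambda_k$, and apply Lemma \ref{minimax} to the span of $f$ and of the first $k-1$ eigenfunctions. We obtain
\[
\lambda_k\le\int_\Omega u\le\int_{\{u>t\}}u\le\Lambda_k(s),
\]
so that $u=u_f$ and $\Omega=\{u_f>t\}$. Thus $\Omega$ is bounded and $f$ has exponential type. For every polynomial $h$,
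\[
\int_\Omega h\,(\overline{f'}-z\bar f)e^{-|z|^2}=\int\frac hf\,\bar\partial(u_f-t)_+=0 .
\]
Hence $\langle T_\Omega h,f'\rangle=\lambda_k\langle zh,f\rangle=\lambda_k\langle h,f'\rangle$, that is, $T_\Omega f'=\lambda_kf'$. By the first part of the proof, $u_{f+cf'}$ is constant on the essential boundary of $\Omega$ for every $c\in\bC$. Therefore $f'/f$ is constant there, and hence everywhere. Then $u_f$ is a Gaussian, $\Omega$ is a disc with the same center, and $\lambda_k=1-e^{-s}=\lambda_1$, a contradiction.
\end{proof}

\section{Sets of small measure}\label{secsmall}

\begin{proof}[Proof of Theorem \ref{main}\,(i)]
Unions of $k$ discs of measure $s/k$, with diverging mutual distances, show that $\Lambda_k(s)\ge1-e^{-s/k}$. Suppose that the strict inequality in \eqref{KS} fails along a sequence $s\to0$. By Lemma \ref{minimax}, there are a $k$-dimensional space $V$ and a set $\Omega=\{u>t\}$ of measure $s$, with $u\in\cD(V)$, such that
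\begin{equation}\label{contra}
\int_\Omega u_h\ge(1-e^{-s/k})\|h\|^2\qquad\text{for all }h\in V.
\end{equation}

\emph{Step 1: $\Omega$ splits into $k$ distant pieces.} Let $P$ be the projection onto $V$. Summing \eqref{contra} over an orthonormal basis gives $\int_\Omega\|P\kappa_z\|^2\ge s(1-o(1))$. So $\operatorname{dist}(\kappa_z,V)=o(1)$ uniformly on a subset $\Omega'\subset\Omega$ of measure $s(1-o(1))$.

For each $r>0$, the Gram matrices of $k+1$ vectors $\kappa_z$, whose centers have mutual distances at least $r$, are uniformly positive definite. This follows by compactness from the linear independence of exponentials, since distant clusters are asymptotically orthogonal. Hence $\Omega'$ is covered by $k$ discs of radius $o(1)$, with centers $z_i\in\Omega'$.

Consequently $T_\Omega/s=\sum w_i\langle\cdot,\kappa_{z_i}\rangle\kappa_{z_i}+o(1)$ in norm, where $w_i\ge0$ and $\sum w_i=1$. By \eqref{contra}, the matrix $(\sqrt{w_iw_j}\langle\kappa_{z_i},\kappa_{z_j}\rangle)$, which has trace one, tends to $k^{-1}\mathrm{Id}$. Thus $w_i\to1/k$ and
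\[
R:=\min_{i\ne j}|z_i-z_j|\to\infty .
\]
We may assume that $R=|z_1-z_2|$. The space $V$ has an orthonormal basis $\kappa_{z_i}+o(1)$, so $u=\sum\rho_ie^{-|z-z_i|^2}+o(1)$ uniformly, with $\rho_i\ge0$ and $\sum\rho_i=1$. Since $|\{u>t\}|\to0$, the whole of $\Omega$ is a union of sets $\Omega_i$ lying within $o(1)$ of $z_i$. Their measures satisfy $|\Omega_i|\sim s/k$.

\emph{Step 2: the overlaps must be very small.} Put $\eps=e^{-R^2/2}$. Let $l_i$ be the first eigenvalue of $T_{\Omega_i}$, with unit eigenfunction $\phi_i$. Testing with $\kappa_{z_i}$ gives $l_i\sim|\Omega_i|=\operatorname{Tr}T_{\Omega_i}$, so the other eigenvalues are $o(s)$.

Let $A_i:\cF\to L^2(\Omega_i)$ be given by $A_if=fe^{-|z|^2/2}$. The block operator $H=(A_iA_j^*)$ has the same nonzero eigenvalues as $T_\Omega=\sum A_i^*A_i$. Its kernel has modulus $e^{-|z-w|^2/2}$, so its off-diagonal blocks have norm at most $s\eps^{1-o(1)}$. Decompose $H$ along the span of the vectors $A_i\phi_i$ and its complement:
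\[
H=\begin{pmatrix}H_0&X\\X^*&H_1\end{pmatrix}\le
\begin{pmatrix}H_0+\frac{2k}s\|X\|^2&0\\0&H_1+\frac s{2k}\end{pmatrix}.
\]
Here $(H_0)_{ij}=\sqrt{l_il_j}\langle\phi_j,\phi_i\rangle$, $\|X\|\le s\eps^{1-o(1)}$ and $\|H_1\|=o(s)$. The least eigenvalue of a Hermitian $k\times k$ matrix is below the mean eigenvalue by at least $|(H_0)_{12}|/k$. Therefore
\[
1-e^{-s/k}\le\lambda_k(\Omega)\le\frac1k\sum l_i-cs|\langle\phi_1,\phi_2\rangle|+s\eps^{2-o(1)} .
\]
Corollary \ref{stab} and the concavity of $1-e^{-y}$ now give
\begin{equation}\label{tiny}
|\langle\phi_1,\phi_2\rangle|+\sum_i(1-\max u_{\phi_i})^2\le\eps^{2-o(1)} .
\end{equation}

\emph{Step 3: they cannot be so small.} Let $c_i$ be a maximum point of $u_{\phi_i}$. Since $u_{\phi_i}(z_i)\to1$, we have $c_i-z_i\to0$. After adjusting phases, \eqref{tiny} shows that $d_i=\phi_i-\kappa_{c_i}$ has norm at most $\eps^{1/2-o(1)}$.

Shift so that $c_1=0$. From
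\[
\phi_1(w)=l_1^{-1}\int_{\Omega_1}\phi_1(z)e^{\bar zw-|z|^2}\,dA(z)
\]
we see that the $n$-th Taylor coefficient of $d_1$ is at most $3/n!$ in modulus. It is also at most $\|d_1\|/\sqrt{n!}$. Taking the geometric mean, we get
\[
|d_1(w)|\le C\|d_1\|^{1/2}e^{C|w|^{4/3}} .
\]
Hence $|d_1(w)|e^{-|w|^2/2}\le\eps^{5/4-o(1)}$ for $|w-z_2|\le1$. The same bound holds for $d_2$ near $z_1$. In the identity
\[
\langle\phi_1,\phi_2\rangle=\langle\kappa_{c_1},\kappa_{c_2}\rangle+\langle\kappa_{c_1},d_2\rangle+l_2^{-1}\langle T_{\Omega_2}d_1,\phi_2\rangle ,
\]
the last two terms are therefore at most $\eps^{5/4-o(1)}$, while the first has modulus $\eps^{1+o(1)}$. This contradicts \eqref{tiny}.
\end{proof}

\section{A compactness theorem}\label{seccomp}

The next result says that a spectrogram whose tail is comparable to that of a polynomial is close to a shifted polynomial.

\begin{proposition}\label{comp}
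Fix an integer $N\ge0$ and $C_0>0$. Let $f_n\in\cF$ be unit vectors such that, for some $t_n=e^{-\ell_n}\to0$,
\begin{equation}\label{hyp}
I_{t_n}(u_{f_n})\le t_n(\ell_n+N\log\ell_n+C_0).
\end{equation}
Then a subsequence of suitable shifts $W_{c_n}f_n$ converges in $\cF$ to an element of $\cP_N$.
\end{proposition}
\begin{proof}
We drop the index $n$, and we shift $f$ so that $u=u_f$ attains its maximum $M$ at $0$. By \eqref{hyp}, $\mu(t)\le\ell+N\log\ell+C_0\le2\ell$. From $1\le M\mu(t)+I_t(u)$ we get $M\ge1/(4\ell)$. Hence
\begin{equation}\label{budget}
\int_t^M(m(\tau)-1)\,\frac{d\tau}\tau=\mu(t)-\log\frac Mt\le C\log\ell ,
\end{equation}
and the integrand is nonnegative.

\emph{Step 1: a nearly circular level curve.} By \eqref{budget}, there is a regular value $t_1$ with
\[
\frac\ell4\le\log\frac M{t_1}\le\frac\ell2,\qquad m(t_1)\le1+\frac{C\log\ell}\ell,\qquad\mu(t_1)=\log\frac M{t_1}+O(\log\ell).
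\]
By Lemma \ref{curves}, $\{u>t_1\}$ is connected. Its outer curve bounds a Jordan domain $D$ that contains $O(\log\ell)$ zeros $z_j$, and $|D|=\log(M/t_1)+O(\log\ell)$.

Let $\Phi(w)=\sum_{j\ge1}c_jw^j$ map the unit disc conformally onto $D$, so that $|D|=\sum j|c_j|^2$. Let $\mathcal B$ be the Blaschke product with zeros $w_j=\Phi^{-1}(z_j)$. On the unit circle $\log|f\circ\Phi|^2=\log t_1+|\Phi|^2$. Therefore
\begin{equation}\label{factor}
f\circ\Phi=\zeta\sqrt{t_1}\;\mathcal B\,\exp\Big(\frac{h_0}2+\sum_{l\ge1}h_lw^l\Big),\qquad h_l=\sum_{j\ge1}c_{j+l}\bar c_j,
\end{equation}
with $|\zeta|=1$. Evaluating at $w=0$, we find
\begin{equation}\label{deficit}
\sum_j(j-1)|c_j|^2+\sum_j\log|w_j|^{-2}=|D|-\log\frac M{t_1}=O(\log\ell).
\end{equation}
Thus $|c_1|^2\asymp\ell$, the map $\Phi/c_1$ tends to the identity locally uniformly, and $|h_l|\le C\sqrt{\ell\log\ell}$ for $l\ge1$.

\emph{Step 2: convergence.} We regard the factors in \eqref{factor} as functions of $z$ on the disc $|z|\le\ell^{1/8}$, and we estimate the second derivatives of their logarithms.

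The exponential contributes $O(\sqrt{\log\ell/\ell})$. Each of the $O(\log\ell)$ Blaschke factors with $|w_j|\ge\ell^{-1/4}$ contributes $O(\ell^{-1/2})$. By \eqref{deficit}, the number of the remaining factors is bounded. Each of them is $z-z_j$ times a zero-free function that contributes $O(1/\ell)$. Taylor's formula then gives, uniformly on this disc,
\[
f(z)=f(0)\,Q(z)\,e^{\gamma z+o(1)},
\]
where $Q$ is a polynomial of bounded degree and $Q(0)=1$. Since $|f(z)|\le|f(0)|e^{|z|^2/2}$, the zeros of $Q$ stay away from the origin. Hence its coefficients are bounded, and so is $\gamma$.

In particular, $u\le t_2:=\exp(-\ell^{1/4}/2)$ on the circle $|z|=\ell^{1/8}$. If $u$ takes a value $t_3>t_2$ outside this circle, then $\{u>\tau\}$ is disconnected for $t_2<\tau<t_3$. So $m\ge2$ on that interval, and \eqref{budget} gives $t_3\le\ell^Ct_2$. The integral of $u$ outside the circle is therefore at most $\ell^Ct_2\mu(t)+I_t(u)=o(M)$.

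It follows that a subsequence of $f$ converges in $\cF$ to a function $Q_\infty e^{\gamma_\infty z}$. This is a shift of a polynomial, of some degree $N_0$.

\emph{Step 3: $N_0\le N$.} Fix a circle that encloses the zeros of the limit. For some $t_0>0$ and all large $n$, this circle lies in $\{u>t_0\}$ and encloses $N_0$ zeros of $f$. Lemma \ref{curves} gives $m\ge1+N_0/\mu$ on $(0,t_0)$. Equivalently,
\[
\mu(\tau)-N_0\log(\mu(\tau)+N_0)+\log\tau
\]
is nonincreasing there. Since $\mu(t)\ge\ell/2$, we obtain $\mu(t)\ge\ell+N_0\log\ell-C$, and so $N_0\le N$.
\end{proof}

\begin{corollary}\label{normal}
Let $N\ge1$, and let $V_n\subset\cF$ be subspaces of dimension $N+1$ such that every sequence of unit vectors $f_n\in V_n$ satisfies \eqref{hyp} for some $t_n\to0$. After shifting $V_n$ and passing to a subsequence, $V_n$ contains functions
\[
f=e_N+r,\qquad g=1+v,\qquad r\perp\cP_{N+1},\quad v\perp\cP_N,\quad\|r\|+\|v\|\to0 .
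\]
\end{corollary}
\begin{proof}
Apply Proposition \ref{comp} to each element of an orthonormal basis. The shifts needed for two basis vectors stay at bounded distance, for otherwise no shifts of their normalized sum could converge. Thus, after a common shift, $V_n$ converges to a space of dimension $N+1$. By Proposition \ref{comp} again, its elements all have the form $e^{\gamma z}Q$ with $Q\in\cP_N$. As they form a linear space, $\gamma$ is the same for all of them. So we may assume that $V_n\to\cP_N$.

Let $\mathcal W$ be the Wronskian of an orthonormal basis of $V_n$. The function $|\mathcal W|^2e^{-(N+1)|z|^2}$ is translated when $V_n$ is shifted, and it converges locally uniformly to a Gaussian. Hence it has a local maximum at a point tending to $0$. Shifting this point to $0$, we obtain $\mathcal W'(0)=0$.

Now $V_n$ has a basis $e_j+r_j$, $0\le j\le N$, with $r_j\perp\cP_N$ and $r_j\to0$. In this basis, $\mathcal W'(0)$ is a nonzero multiple of $r_N^{(N+1)}(0)$. Hence $r_N\perp\cP_{N+1}$.
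\end{proof}

\section{A local estimate near the monomials}\label{secloc}

Fix $N\ge1$. We write $I_t=\Iin_t+\Iout_t$, where the integration is over $x<N$ and $x>N$ respectively. We shall use the elementary inequality
\begin{equation}\label{elem}
\big|\min\{u,t\}-\min\{U,t\}-\chi_{\{U<t\}}(u-U)\big|\le|u-U|\,\chi_{\{|U-t|\le|u-U|\}} .
\end{equation}

\begin{proposition}\label{local}
For every $K>0$ there is $\delta>0$ with the following property. If $f=e_N+r$, $r\perp\cP_{N+1}$, $\eps:=\|r\|\le\delta$ and $0<t\le\delta$, then
\[
I_t(u_f)-I_t(q_N)\ge Kt\eps^2,\qquad|\Iin_t(u_f)-\Iin_t(q_N)|\le t\eps^2 .
\]
\end{proposition}

The point is that $\delta$ does not depend on $t$, although $r$ may be much larger than $e_N$ where $q_N=t$.

\begin{proof}
We shall fix levels $t_1>t_2>0$, depending only on $K$ and $N$, and then take $\delta\le t_2$ small.

Write $u=u_f$ and $f/e_N=1+\sum_{j\ge2}k_jz^j$. On any fixed disc, for small $\eps$, we have $u=q_Ne^L$ with $L$ harmonic and $L(0)=0$. There, $L$ and its derivatives are $O(\eps)$, and the mean of $L^2$ on the circle $|z|^2=x$ is $2\sum|k_j|^2x^j+O(\eps^3)$, in the $C^1$ sense. Moreover $|\sqrt u-\sqrt{q_N}|\le\eps$ everywhere, by \eqref{point}.

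For $\tau\le t_1$, let $a_0(\tau)<b_0(\tau)$ be the roots of $q_N=\tau$, and let $\mu_0=b_0-a_0$. Put
\[
a(\tau)=|\{x<N,\ u\le\tau\}|,\qquad b(\tau)=N+|\{x>N,\ u>\tau\}|,
\]
so that $\mu=b-a$. We take $t_1$ so small that $b_0(t_1)\ge3N$. Then $b(t_1)\ge2N$ for small $\eps$.

\emph{Step 1: the hole.} On $x\le N$ we have $|L|+|x\partial_xL|\le C\eps$. The boundary of the hole is thus a graph $x=X(\theta)$, with
\[
\log\frac{X(\theta)}{a_0}=-\frac{L(a_0,\theta)}{N-a_0}+O(\eps^2),
\]
uniformly in $\tau\le t_1$. Averaging in $\theta$ gives $|a-a_0|\le Ca_0\eps^2$. So, if $t_1$ is small,
\begin{equation}\label{hole}
|a(\tau)-a_0(\tau)|\le\eps^2,\qquad\tau\le t_1 .
\end{equation}
This proves the second assertion.

\emph{Step 2: a monotone quantity.} Consider the component of $\{u>\tau\}$ that contains the circle $x=N$. Let its outer curve enclose measure $\alpha$ and $n\ge N$ zeros. By Lemma \ref{curves}, the holes lying in $x>N$ have total measure at most $n-N$. Hence $\alpha-n\le b-N$, and
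\[
-\tau b'(\tau)\ge1+\frac N{b(\tau)-N}.
\]
This means that
\[
E(\tau):=\log\frac\tau{q_N(b(\tau))}=\int_{b_0(\tau)}^{b(\tau)}\Big(1-\frac Nx\Big)\,dx
\]
is nonincreasing on $(0,t_1]$. Note that $b-b_0$ lies between $E$ and $2E$.

\emph{Step 3: two fixed levels.} Let $R=2b_0(t_1)+2$ and $S=\sum|k_j|^2R^j$. The sets $\{u>t_1\}$ and $\{q_N>t_1\}$ lie in $x\le R/2$, where $|f/e_N-1|^2\le S$. The terms of $u-q_N$ that are linear in $r$ have mean zero on circles, and $t_1$ is a regular value of $q_N$. Hence \eqref{elem} gives
\begin{equation}\label{top}
\int_{t_1}^\infty(\mu-\mu_0)\,d\tau=\int(u-t_1)_+-\int(q_N-t_1)_+\le C_1S,
\end{equation}
where $C_1$ depends only on $t_1$ and $N$.

Next, let $b_2=b_0(t_2)\ge R$ and $\omega(x)=1-N/x$. For small $\eps$, the outer part of $\{u=t_2\}$ is a single graph $x=X(\theta)$, and Taylor's formula gives
\[
X-b_2=\frac L\omega+\frac1{2\omega}\,\partial_x\Big(\frac{L^2}\omega\Big)+O(\eps^3),
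\]
with the right-hand side evaluated at $x=b_2$. Averaging in $\theta$, we get
\begin{align*}
b(t_2)-b_2&=\omega(b_2)^{-2}\sum_{j\ge2}\Big(j-\frac N{b_2-N}\Big)|k_j|^2b_2^{j-1}+O(\eps^3)\\
&\ge\frac{b_2}{R^2}\,S-O(\eps^3).
\end{align*}
Choose $t_2$ so that $b_2\ge2R^2C_1/t_1$. By monotonicity, for every $t\le t_2$,
\begin{equation}\label{SE}
C_1S\le t_1E(t_2)+O(\eps^3)\le t_1E(t)+O(\eps^3),
\end{equation}
where the error term does not depend on $t$.

\emph{Step 4: balance of mass.} Let $\Gamma=I_t(u)-I_t(q_N)=\int_0^t(\mu-\mu_0)$. We have
\[
\eps^2=\|f\|^2-1=\int_0^\infty(\mu-\mu_0)\,d\tau .
\]
On $(t,t_1)$ the integrand is at most $2E(t)_++\eps^2$. By \eqref{top} and \eqref{SE},
\[
\eps^2\le\Gamma+3t_1E(t)_++t_1\eps^2+O(\eps^3).
\]
We may require that $12(K+1)t_1\le1$. For small $\eps$ we then have $\eps^2/2\le\Gamma+3t_1E(t)_+$.

If $\Gamma\ge\eps^2/4$, the claim follows, since $Kt\le1/4$. Otherwise $E(t)\ge(K+1)\eps^2$. By monotonicity and \eqref{hole}, $\mu-\mu_0\ge K\eps^2$ on $(0,t)$, and again $\Gamma\ge Kt\eps^2$.
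\end{proof}

\section{The radial problem}\label{secrad}

In this section $k=N+1\ge3$. We construct the sets of Theorem \ref{main}\,(iii) as superlevel sets of
\[
U_\sigma=q_N+\sigma q_0,\qquad\sigma\to0^+ .
\]
Since $e^xU_\sigma'=x^{N-1}/(N-1)!-x^N/N!-\sigma$, the function $U_\sigma$ decreases up to a point $x_0\sim((N-1)!\,\sigma)^{1/(N-1)}$. It then increases up to a point $x_1<N$, and it decreases afterwards. Also $U_\sigma(x_0)\sim\sigma=U_\sigma(0)$. For $U_\sigma(x_0)<t<\sigma$ we thus have
\[
\Omega_*:=\{U_\sigma>t\}=\{x<a\}\cup\{a'<x<b\}.
\]
We choose $t$ so that $e_0$ and $e_N$ have the same eigenvalue, that is,
\begin{equation}\label{balance}
\int_a^{a'}(q_0-q_N)\,dx=\int_b^\infty(q_N-q_0)\,dx .
\end{equation}
The right-hand side is asymptotic to $\sigma$, and its derivative in $t$ is bounded. The left-hand side has derivative at least $1/(2\sigma)$. It grows from $0$ to a value asymptotic to $(N!\,\sigma)^{1/(N-1)}\ge2\sigma$. So \eqref{balance} has a unique solution $t$, which is continuous in $\sigma$.

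The measure $s=b-(a'-a)$ of $\Omega_*$ is continuous in $\sigma$ and tends to infinity. Hence every large $s$ is obtained from some small $\sigma$, which we fix. (For $k\le5$, the proof of Theorem \ref{main} will show that $\Omega_*$ does not depend on this choice.) Let $\Lambda_*=1-e^{-a}+e^{-a'}-e^{-b}$ be the common eigenvalue of $e_0$ and $e_N$. As $s\to\infty$,
\begin{equation}\label{sizes}
\sigma\sim t\sim a'-a\sim1-\Lambda_*\sim q_N(s),\qquad b=s+o(1),\qquad x_0^{N-1}\asymp t .
\end{equation}
For $0<j<N$, the eigenvalue of $e_j$ is $1-O(tx_0)-O(t/s)$, which exceeds $\Lambda_*$. Therefore
\begin{equation}\label{value}
\lambda_k(\Omega_*)\ge\Lambda_*,\qquad(1+\sigma)\Lambda_*=\int_{\Omega_*}U_\sigma=ts+1+\sigma-I_t(U_\sigma).
\end{equation}
Finally, $U_\sigma$ is convex on a fixed neighborhood of $0$, and $U_\sigma''\asymp x_0^{N-2}$ on $[a,a']$. On that neighborhood we then have
\begin{equation}\label{slope}
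|U_\sigma(x)-t|\ge c\,t\,x_0^{N-2}\operatorname{dist}(x,\{a,a'\}).
\end{equation}

\begin{proposition}\label{mixed}
Let $2\le N\le4$. Let $s\to\infty$, and let $f=e_N+r$ and $g=1+v$, where $r\perp\cP_{N+1}$, $v\perp\cP_N$, and both $\eps=\|r\|$ and $\eta=\|v\|$ tend to $0$. Then, eventually,
\[
I_t(u_f+\sigma u_g)-I_t(U_\sigma)\ge3t(\eps^2+\sigma\eta^2).
\]
\end{proposition}
\begin{proof}
Let $u=u_f+\sigma u_g$. We apply Proposition \ref{local} with a large constant $K$. The constants $c$, $C$ below do not depend on $K$.

\emph{Step 1: the inner region.} For $x\le N$,
\[
|u-U_\sigma|\le C\big(\eps x^{N+1}+\sigma\eta x^{(N+1)/2}\big).
\]
For $C'x_0\le x\le N$, with $C'$ large, we have $U_\sigma-t\ge q_N-\sigma x\ge cx^N$, which is larger than this bound. So the right-hand side of \eqref{elem} vanishes there. On $x\le C'x_0$ we use \eqref{slope}. Since $u-U_\sigma$ has nonnegative means on circles, \eqref{elem} gives
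\begin{equation}\label{inner}
\begin{aligned}
\Iin_t(u)-\Iin_t(U_\sigma)&\ge-C\,\frac{\eps^2x_0^{2N+2}+t^2\eta^2x_0^{N+1}}{t\,x_0^{N-2}}\\
&\ge-C(x_0^5\eps^2+tx_0^3\eta^2)\ge-C(t\eps^2+t^2\eta^2).
\end{aligned}
\end{equation}
The last inequality is the only place where $N\le4$ is used.

\emph{Step 2: the outer region, when $\eps^2>c_0t$.} Here $c_0>0$ is a small constant, fixed in Step 3. We have $u\ge u_f$ and
\[
\Iout_t(U_\sigma)-\Iout_t(q_N)\le\sigma\int_{\{x>N,\ q_N<t\}}q_0=o(t^2).
\]
By Proposition \ref{local}, $\Iout_t(u)-\Iout_t(U_\sigma)\ge(K-2)t\eps^2$. Since $t\eta^2=o(\eps^2)$, this and \eqref{inner} prove the claim.

\emph{Step 3: the outer region, when $\eps^2\le c_0t$.} For $0\le\rho\le\sigma$, let
\[
G_\rho=\{x>N,\ u_f+\rho u_g<t\},\qquad\{x>b_\rho\}=\{x>N,\ U_\rho<t\}.
\]
Differentiating in $\rho$ and using Proposition \ref{local}, we get
\begin{equation}\label{outer}
\Iout_t(u)-\Iout_t(U_\sigma)\ge(K-1)t\eps^2+\int_0^\sigma\Big(\int_{G_\rho}u_g-e^{-b_\rho}\Big)\,d\rho .
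\end{equation}
Put $w=\eps/\sqrt t+\eta$ and $\Pi=u_f+\rho u_g-U_\rho$. By \eqref{point},
\[
|\sqrt{u_f+\rho u_g}-\sqrt{U_\rho}|\le Cw\sqrt t .
\]
If $c_0$ is small, $G_\rho$ therefore agrees with $\{x>b_\rho\}$ outside the ring $|x-b_\rho|\le1$.

On this ring $-U_\rho'\asymp t$ and $|U_\rho''|\le Ct$. Moreover $|\Pi|+|\partial_x\Pi|\le Ctw$, by both inequalities in \eqref{point}, and the circular means of $\Pi$ are $O(tw^2)$. Hence $G_\rho=\{x>X(\theta)\}$, where
\[
X(\theta)-b_\rho=\frac{\Pi(b_\rho,\theta)}{|U_\rho'(b_\rho)|}+O(w^2).
\]
Thus $X-b_\rho$ is $O(w)$, and its mean is $O(w^2)$.

We now expand $u_g=e^{-x}+2e^{-x}\operatorname{Re}v+u_v$. By the above,
\[
\int_{G_\rho}e^{-x}=e^{-b_\rho}(1+O(w^2)).
\]
The integral of the other two terms over $\{x>b_\rho\}$ is
\[
Y:=\int_{\{x>b_\rho\}}u_v\ge\eta^2\int_{b_\rho}^\infty q_{N+1}\,dx\ge c\,s\,t\,\eta^2 .
\]
The circular means of $u_v$ on the ring are at most $CY$, because $q_j(x)\le C\int_{b_\rho}^\infty q_j$ there, uniformly in $j$. So, by the Cauchy--Schwarz inequality, passing from $\{x>b_\rho\}$ to $G_\rho$ changes that integral by at most
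\[
Cw\sqrt{e^{-b_\rho}Y}+CwY\le\tfrac12Y+Ce^{-b_\rho}w^2,
\]
provided $c_0$ is small. Since $e^{-b_\rho}\le t$, we conclude that
\[
\int_{G_\rho}u_g-e^{-b_\rho}\ge c\,s\,t\,\eta^2-C(\eps^2+t\eta^2).
\]
With \eqref{inner} and \eqref{outer}, this gives
\[
I_t(u)-I_t(U_\sigma)\ge(K-C)t\eps^2+(cs-C)t^2\eta^2,
\]
and the claim follows.
\end{proof}

For $N\ge5$ the loss in \eqref{inner} is real, as the next result shows.

\begin{proposition}\label{break}
If $k\ge6$ and $s$ is large, then $\Lambda_k(s)>\Lambda_*$.
\end{proposition}
\begin{proof}
Let $h=a'-a$, $y=(a+a')/2$ and $\gamma=t^2x_0^2/s^2$. We double the width of the thin ring and modulate it, by setting
\[
F=\chi_{\{x<b+\gamma\}}-\tfrac12(1+\cos k\theta)\,\chi_{\{|x-y|<h+\gamma\}} .
\]
Then $F\in\cK_s$. The matrix entries $T_{ij}=\langle T_Fe_j,e_i\rangle$ vanish unless $i-j\in\{0,\pm k\}$. Comparing with $\Omega_*$ by the midpoint rule, and using \eqref{sizes}, we find
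\begin{gather*}
T_{00}\ge\Lambda_*-\gamma-Ct^3,\qquad T_{NN}\ge\Lambda_*+(1-o(1))\gamma t-Ct^3x_0^{N-2},\\
T_{jj}=1-o(t)\quad(0<j<N),\qquad 1-T_{kk}\le Cst,\qquad|T_{0k}|\asymp tx_0^{k/2}.
\end{gather*}
Recall that $x_0$ is exponentially small in $s$. Since $N\ge5$, we have $t^3x_0^{N-2}=o(\gamma t)$, and so $T_{NN}>\Lambda_*$. The largest Rayleigh quotient on the span of $e_0$ and $e_k$ is at least
\[
T_{00}+c\,\frac{|T_{0k}|^2}{st}\ge T_{00}+c's\gamma>\Lambda_*,
\]
because $t^3=o(\gamma)$. The vector that attains it and $e_1,\dots,e_N$ are orthogonal, both for the scalar product and for the form of $T_F$. Hence $\lambda_k(F)>\Lambda_*$, and Lemma \ref{minimax} applies.
\end{proof}

\section{Proof of the main results for large measure}\label{seclarge}

\begin{proof}[Proof of Theorem \ref{main}\,(ii) and of Theorem \ref{weights}\,(a)]
We may assume that $A=1$, and we treat sets as the case $p=1$, $B=s$. Given a small $t>0$, let $\nu$ be the probability measure on $(0,t]$ with $\nu((0,\tau])=(\tau/t)^{1/(p-1)}$. For $p=1$, let $\nu=\delta_t$. Then $\int\tau\,d\nu=t/p$, and
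\[
\max_{0\le y\le1}\Big(yu-\frac tp\,y^p\Big)=\int(u-\tau)_+\,d\nu(\tau),\qquad u\ge0 .
\]
For $u\ne t$, the maximum is attained only at $y=\nu((0,u))$. The weight in the statement is $F_*=\int\chi_{\{q_1>\tau\}}\,d\nu(\tau)$, where $t$ is fixed by $\|F_*\|_{L^p}=B$. Note that $t\to0$ as $B\to\infty$.

Since $q_1'=q_0-q_1$, the functions $e_0$ and $e_1$ have the same eigenvalue on each annulus $\{q_1>\tau\}$. Thus
\[
\lambda_2(F_*)\ge\Lambda_*:=\int F_*q_1=\int F_*q_0 .
\]
For $p=1$ this is the value in \eqref{ann}. We also have $1-\Lambda_*\le2t$ for small $t$. For every admissible $F$ and every $h\in\cF$, the formula above gives
\begin{equation}\label{young}
\int Fu_h\le\Lambda_*+\|h\|^2-1-\int\big(I_\tau(u_h)-I_\tau(q_1)\big)\,d\nu(\tau).
\end{equation}

Suppose now that, along a sequence $B\to\infty$, there are admissible weights $F$ with $\lambda_2(F)\ge\Lambda_*$ that are not translates of $F_*$. Let $V$ be spanned by the first two eigenfunctions of $T_F$. By \eqref{young}, each unit vector $h\in V$ satisfies $I_\tau(u_h)\le I_\tau(q_1)$ for some $\tau\le t$. This implies \eqref{hyp} with $N=1$.

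After a translation, Corollary \ref{normal} provides $f=e_1+r\in V$ with $r\perp\cP_2$ and $\eps=\|r\|\to0$. Proposition \ref{local}, with $K=3p$, and \eqref{young} yield
\[
\Lambda_*(1+\eps^2)\le\int Fu_f\le\Lambda_*+\eps^2-3t\eps^2 .
\]
As $1-\Lambda_*\le2t$, this forces $\eps=0$. Then equality holds in \eqref{young} for $h=e_1$, so $F=F_*$, a contradiction. The argument also shows that $\lambda_2(F_*)=\Lambda_*$, because $\lambda_2(F_*)>\Lambda_*$ would make the first inequality above strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(iii), (iv) and of \eqref{asym}]
Let $N=k-1$ and $s\to\infty$. Consider any $F\in\cK_s$ with
\begin{equation}\label{good}
1-\lambda_k(F)\le Cs^Ne^{-s},
\end{equation}
and let $V$ be spanned by its first $k$ eigenfunctions. By \eqref{bath} at the level $s^Ne^{-s}$, all unit vectors of $V$ satisfy \eqref{hyp}. Along a subsequence, and after a translation, $V$ therefore contains functions $f$ and $g$ as in Corollary \ref{normal}. Put $\eps=\|r\|$ and $\eta=\|v\|$.

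To prove \eqref{asym}, note that the disc of measure $s$ has $1-\lambda_k=\int_s^\infty q_N\,dx\sim q_N(s)$. So we need only consider weights satisfying \eqref{good}. For these, \eqref{bath} and Proposition \ref{local}, at the level $\tau=q_N(s)$, give
\[
(1+\eps^2)(1-\lambda_k(F))\ge I_\tau(q_N)-\tau s=(1+o(1))\,q_N(s).
\]

To prove (iii), let $k\le5$ and suppose that $\lambda_k(F)\ge\Lambda_*$, with $\Lambda_*$, $\sigma$, $t$ as in Section \ref{secrad}. Then \eqref{good} holds. Set $\xi=\eps^2+\sigma\eta^2$. By \eqref{bath}, \eqref{value} and Proposition \ref{mixed},
\[
\lambda_k(F)(1+\sigma+\xi)\le\int F(u_f+\sigma u_g)\le(1+\sigma)\Lambda_*+\xi-3t\xi .
\]
Since $1-\Lambda_*\sim t$, this forces $\xi=0$ and $\lambda_k(F)=\Lambda_*$. Equality then holds in \eqref{bath} for $u=U_\sigma$, so $F=\chi_{\Omega_*}$. As the sequence was arbitrary, (iii) follows from \eqref{value}.

To prove (iv), let $F\in\cK_s$ be radial with $\lambda_k(F)\ge\Lambda_*$. We can take $V$ to be spanned by monomials. For large $s$, none of them has degree $j>N$. Indeed, such monomials would contradict Proposition \ref{comp}, since $e_j$ has $j$ zeros and $\max q_j\to0$ as $j\to\infty$. Thus $V=\cP_N$, and
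\[
(1+\sigma)\lambda_k(F)\le\int FU_\sigma\le(1+\sigma)\Lambda_* .
\]
The supremum over radial sets is therefore $\Lambda_*$, and Proposition \ref{break} completes the proof.
\end{proof}

\section{Square-integrable weights in arbitrary dimension}\label{secL2}

We now use the Fock space on $\bC^d$, where $dA$ is Lebesgue measure divided by $\pi^d$. The integration by parts below is of the kind used by Carlen \cite{Ca} in his proof of Lieb's inequality \cite{Li}.

\begin{proof}[Proof of Theorem \ref{weights}\,(b)]
By density, it suffices to bound the second eigenvalue of the compression of $T_F$ to the space $\cP_n$ of polynomials of degree at most $n$, for each $n\ge1$. This eigenvalue attains its maximum $M$ on the weakly compact set $\{F\ge0,\ \|F\|_{L^2}\le1\}$.

Fix a maximizer $F$, and let $V$ be spanned by the first two eigenvectors. As in the proofs of Lemma \ref{minimax} and Proposition \ref{mult}, $F$ is part of a saddle point $(F,u)$ with $u\in\cD(V)$. So $F=u/\|u\|_{L^2}$ and $M=\|u\|_{L^2}$. Let $T$ be the compression of $T_u$, whose second eigenvalue is $\lambda=M^2$. Since $u$ minimizes $\int Fu$ on $\cD(V)$, we can write $u=u_{f_1}+u_{f_2}$, where $f_j\in V$ and $Tf_j=\lambda f_j$.

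Let $\partial=\partial/\partial z_i$. As $z_i\partial f_j\in\cP_n$, we have
\[
\lambda\|\partial f_j\|^2=\lambda\langle z_i\partial f_j,f_j\rangle=\langle Tz_i\partial f_j,f_j\rangle .
\]
We sum over $j$, write $z_ie^{-2|z|^2}=-\frac12\bar\partial e^{-2|z|^2}$, and integrate by parts. This gives
\begin{equation}\label{wr}
\sum_{j=1}^2\langle(T-\lambda)\partial f_j,\partial f_j\rangle=\frac12\int|f_1\partial f_2-f_2\partial f_1|^2e^{-2|z|^2}.
\end{equation}
If $f_1$ and $f_2$ were linearly independent, $\lambda$ would be the largest eigenvalue of $T$. Then \eqref{wr} would vanish for every $i$, and $f_2/f_1$ would be constant, which is absurd. Hence $u=u_f$ for a unit vector $f$ with $Tf=\lambda f$, and $\langle(T-\lambda)\partial f,\partial f\rangle=0$ for every $i$.

The polynomial $f$ is not constant, since otherwise $\lambda$ would be the first eigenvalue of $T$, and simple. Choose $i$ with $\partial f\ne0$. Then $h=\partial f-\langle\partial f,f\rangle f$ is nonzero, orthogonal to $f$, and $\langle Th,h\rangle=\lambda\|h\|^2$.

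The function $G(z,w)=\frac12(f(z)h(w)+h(z)f(w))$ has squared norm $\|h\|^2/2$ in the Fock space on $\bC^{2d}$. In the unitary coordinates $(z\pm w)/\sqrt2$, the first inequality in \eqref{point} gives
\[
\lambda\|h\|^2=\int|G(z,z)|^2e^{-2|z|^2}\le2^{-d}\|G\|^2=2^{-d-1}\|h\|^2 .
\]
Thus $M\le2^{-(d+1)/2}$, which is \eqref{L2}.

Finally, after a rotation, the Bargmann transform of $\varphi(\cdot-x_0)-\varphi(\cdot+x_0)$ is a multiple of $\sinh(cz_1)$, with $c>0$. Let $f$ and $h$ be $\sinh(cz_1)$ and $\cosh(cz_1)$, normalized in the Fock space. The duplication formulas give
\[
\int u_f^2=\int u_fu_h=2^{-d-1}.
\]
By parity, $f$ and $h$ are orthogonal both for the scalar product and for the form of $T_{u_f}$. Hence $\lambda_2(u_f)\ge2^{-d-1}=2^{-(d+1)/2}\|u_f\|_{L^2}$.
\end{proof}

\end{document}
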